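\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools,stmaryrd}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\set}[1]{\llbracket {#1} \rrbracket}

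\title{Topological recursion, solitons, and equations of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which equations of finite order hold for the potential of topological recursion on a compact spectral curve. If the curve has positive genus, there are no nontrivial ones: the potential satisfies no differential or differential-difference equation, with any formal nonlinearity. If the curve is rational, all differential equations follow from the KP hierarchy, unless $x$ or an exponential of $x$ is a rational function. As a corollary, we decide when the KP hierarchy is the complete list of differential equations for the generalized fully simple maps.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The subject of this paper is the set of all equations that hold for a generating function produced by topological recursion~\cite{EO07}. The generalized ordinary and fully simple maps, related by symplectic duality in~\cite{ABDKS23a}, are typical examples: their spectral curves are rational, and their partition functions are KP tau functions. In general, topological recursion is KP integrable if the spectral curve is rational~\cite{ABDKS24a}, and only in that case~\cite{ABDKS23b}. In higher genus the KP hierarchy is restored once the partition function is replaced by an infinite theta-like sum. This was conjectured in~\cite{BE12}, and proved in~\cite{GJZ23} in special cases and in~\cite{ABDKS24b} in general.

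These results do not say whether in positive genus the partition function itself obeys some other system of equations. There are reasons to expect one. The obstruction to KP is already present in the dispersionless limit, where KP has a substitute in every genus, the Whitham hierarchy~\cite{Kri94}. Dispersive corrections to hierarchies of this kind can be computed order by order~\cite{DZ01,BPS12}. We prove that these corrections never close up: \emph{in positive genus the potential satisfies no nontrivial equation of finite order}. This holds for every spectral curve and every solution of the loop equations, even if we allow shifts of the variables and transcendental nonlinearities. In genus zero we determine exactly when there are equations beyond KP.

The proof starts from the expression of the partition function through Witten--Kontsevich tau functions~\cite{Eyn14,DOSS14,BS17}. We replace these tau functions by KdV solitons and show that this does not change the equations. Two solitons then interact through a cross-ratio of prime forms, and everything depends on whether this function is rational. The passage to differential polynomials is in the spirit of~\cite{BPS12}, the effect of Givental's operators on KdV vertex operators goes back to~\cite{Giv03}, and the transcendence argument uses a lemma of Ax~\cite{Ax71}.

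\subsection{Loop equations and topological recursion}

By a \emph{spectral curve} $(\Sigma,x,y,B)$ we mean the following data:
\begin{itemize}
\item a compact connected Riemann surface $\Sigma$;
\item a symmetric bi-differential $B$ on $\Sigma^2$ whose only pole is the double pole on the diagonal, with bi-residue $1$ (its periods are arbitrary);
\item distinct points $p_1,\dots,p_N\in\Sigma$, $N\geq 1$, and germs of holomorphic functions $x,y$ at these points, such that at each $p_i$ the form $dx$ has a simple zero and $dy\neq 0$.
\end{itemize}
In the notation of~\cite{ABDKS23a} we have $x=\log X$. On a small disc $\D_i$ around $p_i$ we use the coordinate $\zeta$ with $x=x(p_i)+\zeta^2/2$, and we identify a point with its coordinate. The deck transformation is $\sigma_i(\zeta)=-\zeta$. For $s\in\D_i$ put
\begin{equation}\label{eq:eta}
\omega_s(z)\coloneqq\int_{-s}^{s}B(z,\cdot)=2\sum_{k\text{ odd}}s^k\,\eta_{i,k}(z).
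\end{equation}
The differential $\omega_s$ has simple poles at $\pm s$ with residues $\pm1$. The only pole of $\eta_{i,k}$ is $p_i$, with principal part $\zeta^{-k-1}d\zeta$. Let $\cP_i$ be the span of the $\eta_{i,k}$ for odd $k\geq1$, and let $\cP=\bigoplus_i\cP_i$.

\begin{definition}
Symmetric differentials $\omega^{(g)}_n$, $g\geq0$, $n\geq1$, form a \emph{solution of the loop equations} if they have the following properties.
\begin{itemize}
\item \emph{(Initial conditions)} $\omega^{(0)}_1=y\,dx$ and $\omega^{(0)}_2=B$.
\item \emph{(Linear loop equations)} For $2g-2+n>0$ we have $\omega^{(g)}_n\in(\cP\oplus\cH)^{\otimes n}$, where $\cH$ is some space of meromorphic differentials on $\Sigma$ holomorphic at $p_1,\dots,p_N$.
\item \emph{(Quadratic loop equations)} For all $g,n\geq 0$ and all $i$ the quadratic differential
\begin{equation}\label{eq:QLE}
\omega^{(g-1)}_{n+2}(z,\sigma_i(z),z_{\set n})+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=\set n}}\omega^{(g_1)}_{|I_1|+1}(z,z_{I_1})\,\omega^{(g_2)}_{|I_2|+1}(\sigma_i(z),z_{I_2})
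\end{equation}
vanishes at least to second order at $z=p_i$. Here $\set n=\{1,\dots,n\}$.
\end{itemize}
\emph{Topological recursion} is the unique solution with the \emph{projection property} $\cH=0$, see~\cite{BS17}.
\end{definition}

Nothing is assumed away from $p_1,\dots,p_N$. So the definition also covers the blobbed~\cite{BS17} and logarithmic~\cite{ABDKS23c} recursions, as well as curves with additional ramification points of other types.

\subsection{Potentials and equations of finite order}

A \emph{cycle} is a linear functional $\gamma$ on $\cP\oplus\cH$ such that the series $\gamma(\omega_s)\coloneqq2\sum_k s^k\gamma(\eta_{i,k})$ converges for small $s$, for each $i$. Examples are the Laurent coefficients at any point and the integrals along paths that avoid the poles. A \emph{system of times} is a sequence of cycles $\gamma_1,\gamma_2,\dots$ with zero common kernel. It defines the \emph{potential}
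\begin{equation}
F\coloneqq Q+\sum_{\substack{g\geq0,\ n\geq1\\2g-2+n>0}}\frac{\hbar^{2g}}{n!}\sum_{k_1,\dots,k_n}(\gamma_{k_1}\otimes\dots\otimes\gamma_{k_n})\big(\omega^{(g)}_n\big)\,t_{k_1}\cdots t_{k_n}\in\C[[\hbar,t]],
\end{equation}
where $Q$ is any series of degree at most two in $t=(t_1,t_2,\dots)$. It stands for the unstable terms.

The main example is given by the \emph{KP times}. Let $o$ be a point where all elements of $\cP\oplus\cH$ are holomorphic, and let $z$ be a local coordinate at $o$. We take for $\gamma_k$ the coefficient of $z^{k-1}dz$. The quadratic part of $Q$ is $\frac12\sum b_{kl}t_kt_l$, where
\[
B-\frac{dz_1dz_2}{(z_1-z_2)^2}=\sum_{k,l\geq1}b_{kl}\,z_1^{k-1}z_2^{l-1}dz_1dz_2 .
\]
KP integrability means that $\exp(\hbar^{-2}F(\hbar t))$ is a KP tau function. Further cycles can be added to this sequence. For instance, the $\mathfrak B$-cycles give the filling fractions.

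Write $\partial_k=\partial/\partial t_k$. A \emph{symbol} is a function $\ell(\xi)=\sum_{a\in\Lambda}P_a(\xi)e^{a\cdot\xi}$ of finitely many variables $\xi_1,\dots,\xi_m$, where $\Lambda\subset\C^m$ is finite and the $P_a$ are polynomials. The operator $\ell(\hbar\partial)$ is a combination of derivatives and shifts $t\to t+\hbar a$. An \emph{operator of finite order} is a finite $\C((\hbar))$-linear combination of such operators.

\begin{definition}\label{def:equation}
Let $D_1,\dots,D_r$ be operators of finite order that are linearly independent over $\C((\hbar))$. Assume that $D_jF\in\C[[\hbar,t]]$, and let $c_j$ be the constant term of $D_jF$. An \emph{equation of finite order} for $F$ is a relation
\begin{equation}\label{eq:Phi}
\Phi(\hbar,t_1,\dots,t_m;\,D_1F-c_1,\dots,D_rF-c_r)=0,
\end{equation}
where $\Phi$ is a nonzero formal power series.
\end{definition}

Our main result is the following.

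\begin{theorem}\label{thm:main}
Let $(\Sigma,x,y,B)$ be a spectral curve with $\Sigma$ of positive genus. Let $\{\omega^{(g)}_n\}$ be any solution of the loop equations, for instance topological recursion. Choose a system of times with the \underline{\emph{independence condition}}: no nontrivial finite linear combination of the $\gamma_k$ vanishes on $\cP$.

Then the potential $F$ satisfies no equation of finite order.
\end{theorem}

\begin{remark}\label{rem:independence}
For topological recursion the independence condition only discards dummy variables, since a combination that vanishes on $\cP$ is a direction along which $F-Q$ is constant. For the KP times it holds automatically if $dx$ is meromorphic and is finite and nonzero at $o$. It also holds if $x=\log X$ for a meromorphic function $X$ with a simple zero at $o$. See Lemma~\ref{lem:invariant}.
\end{remark}

\begin{remark}
Definition~\ref{def:equation} includes all polynomial differential equations with coefficients in $\C((\hbar))$. It includes the equations of Toda, Hirota, and Fay type with finitely many terms, and equations whose coefficients are, say, modular functions of the second derivatives. Theorem~\ref{thm:main} excludes all of them. It applies, for example, to the open Gromov--Witten potential of an outer brane in a smooth toric Calabi--Yau threefold whose mirror curve has positive genus, for generic framing and moduli, since this potential is given by topological recursion~\cite{FLZ20}.
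\end{remark}

\begin{remark}
The finiteness assumptions cannot be dropped. The Dubrovin--Zhang equations~\cite{DZ01,BPS12} contain infinitely many derivatives, the theta-like sums of~\cite{BE12} contain infinitely many shifts, and the Virasoro constraints contain infinitely many times. Note also that the theorem concerns $F$ as a series in all the times. It makes no claim about the restriction of $F$ to finitely many of them.
\end{remark}

\subsection{Solitons and rational curves}

For $s,s'\in\bigcup_i\D_i$ put
\begin{equation}\label{eq:A}
\xi(s)\coloneqq\big(\gamma_1(\omega_s),\gamma_2(\omega_s),\dots\big),\qquad A(s,s')\coloneqq\exp\int_{-s}^{s}\omega_{s'} .
\end{equation}
Only finitely many times are used at once, and the discs are shrunk accordingly. Take a finite set $J$, generic points $s_j$, and small \emph{amplitudes} $\epsilon_j$, $j\in J$. The corresponding \emph{multi-soliton} is
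\begin{equation}\label{eq:soliton}
\tau\coloneqq\sum_{S\subseteq J}c_S\,e^{\xi_S\cdot t},\qquad
\xi_S\coloneqq\sum_{j\in S}\xi(s_j),\qquad
c_S\coloneqq\prod_{j\in S}\epsilon_j\prod_{\{j,k\}\subseteq S}A(s_j,s_k).
\end{equation}
These elementary functions determine all polynomial equations, in any genus.

\begin{theorem}\label{thm:solitons}
Let $F$ be a potential of topological recursion on any spectral curve. A polynomial with complex coefficients in the series $\hbar^{|\alpha|-2}\partial^\alpha(F-Q)$, $|\alpha|\geq2$, vanishes if and only if the same polynomial in the numbers $\partial^\alpha\log\tau|_{t=0}$ vanishes for all multi-solitons $\tau$. In particular, the set of these equations does not depend on $y$.
\end{theorem}

Now let $\Sigma=\C P^1$. Then the potential of topological recursion in the KP times solves the KP hierarchy~\cite{ABDKS24a}. This hierarchy expresses every derivative of $F$ as a universal polynomial in $\hbar$ and the \emph{Cauchy data}
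\begin{equation}\label{eq:Cauchy}
F,\qquad \partial_1^n\partial_kF\quad(n\geq0,\ k\geq1),
\end{equation}
see~\cite{NZ16}. So all differential equations for $F$ follow from KP precisely when there are no relations between the series~\eqref{eq:Cauchy}. Put
\begin{equation}
\mathbb K(z_1,z_2)\coloneqq\frac1{z_1-z_2}\exp\sum_{n\geq2}\frac{\hbar^{n-2}}{n!}\Big(\sum_{k\geq1}\frac{z_1^k-z_2^k}{k}\,\partial_k\Big)^nF .
\end{equation}

\begin{theorem}\label{thm:rational}
Let $\Sigma=\C P^1$, and let $dx$ be a rational $1$-form whose zeros are exactly $p_1,\dots,p_N$. Let $F$ be the potential of topological recursion in the KP times.
\begin{enumerate}[\rm(a)]
\item Assume that $dx$ is not a constant multiple of $dX$ or $d\log X$ for any rational function $X$. Then no equation of finite order relates the Cauchy data~\eqref{eq:Cauchy}. Thus every differential equation for $F$ follows from the KP hierarchy.
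\item Assume that $dx$ is a constant multiple of $dX$ or $d\log X$ for a rational function $X$ of degree $d$. Then the matrix of coefficients of $(X(z_1)-X(z_2))\,\mathbb K(z_1,z_2)$ has rank at most $d$. The vanishing of its minors of size $d+1$ is a system of polynomial differential equations that does not follow from the KP hierarchy.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) is a Christoffel--Darboux formula of the kind familiar from~\cite{BE09} and from the rational reductions of KP~\cite{Kri95}. It is included to show that part (a) is sharp.
\end{remark}

\subsection{Generalized fully simple maps}

Recall the main application of~\cite{ABDKS23a}. Let $\psi=P+\log R$, with $P$ a polynomial and $R$ a rational function. Let $(\C P^1,\log X,y,B)$ be the spectral curve of the generalized ordinary maps; here $y$ and $d\log X$ are rational. Under the generality condition of that paper, the generating functions of the generalized fully simple maps are given by topological recursion on the symplectic dual curve
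\[
(\C P^1,\log w,y,B),\qquad w=X\,e^{-\psi(y)}.
\]
They are the expansions in the coordinate $w$ at a point $O$ where $w$ has a simple zero.

\begin{corollary}
In this setting, assume that $d\log w$ has at least one zero. Then all differential equations for the potential of the generalized fully simple maps follow from the KP hierarchy if and only if no power $w^c$, $c\neq0$, is a rational function.
\end{corollary}

\begin{proof}
The form $d\log w$ is rational and has residue $1$ at $O$, so it is not exact. It is a multiple of the logarithmic differential of a rational function exactly when some $w^c$ is rational. Now apply Theorem~\ref{thm:rational}.
\end{proof}

For instance, let $X$ be rational and let $P$ be nonconstant. Then the ordinary maps satisfy equations beyond KP, and the fully simple maps do not. Theorem~\ref{thm:rational}(a) also applies to the curve $x=\log z-z$ of the simple Hurwitz numbers.

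\subsection{Organization of the paper}

In Section~\ref{sec:KdV} we express the derivatives of the potential through the jets of solutions of KdV and reduce all statements to multi-solitons. Theorem~\ref{thm:solitons} is proved there. In Section~\ref{sec:proofs} we study the function $A(s,s')$ and prove Theorems~\ref{thm:main} and~\ref{thm:rational}.

\section{The KdV decomposition and multi-solitons}\label{sec:KdV}

\subsection{The KdV decomposition}

Choose a basis $\{Y_\mu\}$ of $\cP\oplus\cH$ that consists of the $\eta_{i,k}$ and a basis of $\cH$. We treat its elements as formal variables and write $Y=(T,H)$, where $T_{i,k}$ stands for $\eta_{i,k}$. Let $\cR$ be the ring of series in $\hbar$ and $Y$ with finitely many terms of each total degree. Let $\fm^n\subset\cR$ consist of the series with no terms of degree less than $n$. Put
\[
\cF\coloneqq\sum_{\substack{g\geq0,\ n\geq1\\2g-2+n>0}}\frac{\hbar^{2g}}{n!}\,\omega^{(g)}_n\in\fm^3 .
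\]
The substitution $\iota\colon Y_\mu\mapsto\sum_k\gamma_k(Y_\mu)t_k$ is injective on linear forms, so it embeds $\cR$ into $\C[[\hbar,t]]$. We have $F=Q+\iota(\cF)$. The operator $\partial_k$ lifts to $\sum_\mu\gamma_k(Y_\mu)\partial_{Y_\mu}$, which we denote by the same symbol.

Define a bilinear form $\beta$ on $\cP\oplus\cH$ as follows. It vanishes on $\cH\times\cH$, and $k\,\beta(\eta_{i,k},\eta)=k\,\beta(\eta,\eta_{i,k})$ is the coefficient of $\zeta^{k-1}d\zeta$ in the expansion of $\eta$ at $p_i$. This is consistent because $B$ is symmetric. Put
\[
\beta_{\mu\nu}\coloneqq\beta(Y_\mu,Y_\nu),\qquad
\Delta\coloneqq\sum_{\mu,\nu}\beta_{\mu\nu}\partial_{Y_\mu}\partial_{Y_\nu},\qquad
\sG[f]\coloneqq\hbar^2\log\big(e^{\hbar^2\Delta/2}e^{f/\hbar^2}\big).
\]
Thus $\sG[f]$ is the sum over connected graphs with derivatives of $f$ at the vertices, $\beta$ on the edges, and a factor $\hbar^2$ for each loop. The map $\sG$ is invertible on the series in $\fm^3$ that are even in $\hbar$. We ignore the terms that do not depend on $Y$.

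Let $f_i(T_{i,1},T_{i,3},\dots)$ be the series $\cF$ of topological recursion on the single disc $\D_i$, with the same $x,y$ and with the kernel $d\zeta_1d\zeta_2/(\zeta_1-\zeta_2)^2$. It is the Witten--Kontsevich potential, rescaled, and with constant shifts of the times $T_{i,k}$, $k\geq5$~\cite{Eyn14,DOSS14}. Put
\[
v_{i,m}\coloneqq\partial_{T_{i,1}}^{m+2}f_i,\qquad u_{i,m}\coloneqq\hbar^mv_{i,m},\qquad m\geq0 .
\]
We need two standard facts.
\begin{enumerate}[(K1)]
\item The series $\exp(\hbar^{-2}f_i(\hbar T))$ is a KdV tau function~\cite{Kon92}. Hence, for $n\geq2$, the derivative $\hbar^{n-2}\partial_{T_{i,k_1}}\cdots\partial_{T_{i,k_n}}f_i$ is a polynomial in the $u_{i,m}$. This polynomial is the same for all KdV tau functions. It is homogeneous of weight $k_1+\dots+k_n$, where $u_{i,m}$ has weight $m+2$.
\item Modulo $\fm^2$ we have $v_{i,m}\equiv c_{i,m}+\sum_{k\leq2m+1}c_{i,m,k}T_{i,k}$, with $c_{i,0}=0$ and $c_{i,m,2m+1}\neq0$. This follows from the dimension constraint in genus zero and from $\int_{\overline{\mathcal M}_{0,m+3}}\psi_1^m=1$.
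\end{enumerate}

The next statement is due to~\cite{Eyn14,DOSS14} for topological recursion and to~\cite{BS17} in general. We recall the argument in our notation.

\begin{proposition}\label{prop:decomposition}
We have $\cF=\sG[f]$, where $f=\sum_if_i+\varphi$ and $\varphi\in\fm^3$ depends only on $\hbar^2$ and $H$. For topological recursion $\varphi=0$.
\end{proposition}

\begin{proof}
Fix $i$ and drop it from the notation. By the linear loop equations, only the $\sigma$-anti-invariant parts of the differentials contribute to~\eqref{eq:QLE} modulo $O(\zeta^2)d\zeta^2$. Put $\partial^\beta_k=\sum_\mu\beta(\eta_k,Y_\mu)\partial_{Y_\mu}$. The anti-invariant parts of $B(\zeta,\cdot)$ and of $Y_\mu$ are
\[
\sum_kk\zeta^{k-1}T_k\,d\zeta\qquad\text{and}\qquad\sum_k\big(\zeta^{-k-1}\partial_{T_k}+k\zeta^{k-1}\partial^\beta_k\big)Y_\mu\,d\zeta .
\]
So the quadratic loop equations say that
\[
\Big(J_+^2+2J_+J_-+J_-^2+\frac{\hbar^2}{4\zeta^2}\Big)e^{\cF/\hbar^2}=O(\zeta^2),
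\]
where
\[
J_+=\zeta\,\frac{y(\zeta)-y(-\zeta)}2+\sum_kk\zeta^{k-1}\big(T_k+\hbar^2\partial^\beta_k\big),\qquad J_-=\hbar^2\sum_k\zeta^{-k-1}\partial_{T_k}.
\]
The term $B(z,\sigma(z))$ accounts for $\hbar^2/(4\zeta^2)$ and for the commutator term in $J_+^2$.

Since $T_k+\hbar^2\partial^\beta_k=e^{\hbar^2\Delta/2}\,T_k\,e^{-\hbar^2\Delta/2}$, the series $f=\sG^{-1}[\cF]$ satisfies the same equations with $\beta=0$. These are the loop equations on the disc. They determine $f$ from $\varphi\coloneqq f|_{T=0}$ by induction on $2g-2+n$, and $\sum_if_i+\varphi$ is a solution.
\end{proof}

\subsection{Derivatives of the potential as functions of jets}\label{sec:jets}

Call a symbol \emph{reduced} if it vanishes at $\xi=0$ together with its first derivatives. Define new variables $Y^*=(T^*,H^*)$ by
\begin{equation}\label{eq:Ystar}
Y_\mu=Y^*_\mu-\sum_\nu\beta_{\mu\nu}\,(\partial_{Y_\nu}f)(Y^*).
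\end{equation}
This change of variables is the identity modulo $\fm^2$, so it is an automorphism of $\cR$. Write $f(Y^*+W)=f(Y^*)+a\cdot W+\tilde f(W)$, where $\tilde f=O(W^2)$. The identity
\[
e^{\hbar^2\Delta/2}\circ e^{a\cdot W/\hbar^2}=e^{(a\cdot W+\beta(a,a)/2)/\hbar^2}\circ e^{\beta(a,\partial_W)}\circ e^{\hbar^2\Delta/2}
\]
shows that $\cF(Y+W)-\sG[\tilde f](W)$ is an affine function of $W$.

Hence, for a reduced symbol $\ell$, the series
\[
\cF_\ell\coloneqq\hbar^{-2}\ell(\hbar\partial)\cF\in\cR
\]
is a sum over connected graphs all of whose vertices have valence at least two. An edge carries $\beta$, the legs are contracted with the Taylor coefficients of $\ell$, and a vertex of valence $n$ carries the $n$-th derivative of $\hbar^{n-2}f$ at $Y^*$. There are no other powers of $\hbar$, since the sum of $n-2$ over the vertices equals the number of legs plus twice the number of loops minus two.

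Now set $H^*=0$. By (K1), a vertex of $f_i$ is a polynomial in the $u_{i,m}(T^*)$. A vertex of $\varphi$ is an element of $\hbar\,\C[[\hbar]]$. Let $\cA$ be the completion by weight of the polynomial ring in $\hbar$ and independent variables $u_{i,m}$, where $\hbar$ has weight $1$. Each vertex has positive weight, and only finitely many vertices with given labels on the half-edges have bounded weight. So the sum over graphs defines a series $G_\ell(u,\hbar)\in\cA$ such that
\begin{equation}\label{eq:G}
\cF_\ell\big|_{H^*=0}=G_\ell\big(u(T^*),\hbar\big).
\end{equation}
The series $G_\ell(u,0)$ is the sum over the graphs with no vertices of $\varphi$. For topological recursion $G_\ell$ does not depend on $\hbar$.

\begin{lemma}\label{lem:free}
The series $v_{i,m}(T^*)-c_{i,m}$, together with $H^*$, form a system of coordinates of $\cR$ over $\C[[\hbar]]$. The substitution $\cA\to\cR$ given by $u_{i,m}\mapsto\hbar^mv_{i,m}(T^*)$ is injective.
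\end{lemma}

\begin{proof}
The first claim follows from the triangularity in (K2). For the second, note that a monomial $\hbar^j\prod u_{i,m}^{e_{i,m}}$ goes to $\hbar^d\prod v_{i,m}^{e_{i,m}}$, where $d=j+\sum m\,e_{i,m}$. Distinct monomials have distinct images. So a nonzero element goes to $\sum_d\hbar^dP_d(v)$ with some $P_d\neq0$, where $P_d$ is a polynomial in the $v_{i,m}$, $1\leq m\leq d$, and a power series in the $v_{i,0}$. This is nonzero by the first claim.
\end{proof}

\subsection{Multi-solitons}

For $s\in\D_i$ and $s'\in\D_{i'}$ Equation~\eqref{eq:A} reads
\begin{equation}\label{eq:Aexpanded}
A(s,s')=\Big(\frac{s-s'}{s+s'}\Big)^{2\delta_{ii'}}\exp\Big(4\sum_{k,l}\beta(\eta_{i,k},\eta_{i',l})\,s^k{s'}^l\Big).
\end{equation}
In a multi-soliton we replace each $s_j$ by $\lambda s_j$ and expand in $\lambda$ and the amplitudes. The coefficients are rational functions of the $s_j$.

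\begin{lemma}\label{lem:solitons}
For each multi-soliton $\tau$ there are series
\begin{equation}\label{eq:ustar}
u^*_{i,m}=\lambda^{m+2}\Big(\sum_{j:\,s_j\in\D_i}\epsilon_j(2s_j)^{m+2}+O(\epsilon^2)+O(\lambda)\Big)
\end{equation}
such that $\ell(\partial)\log\tau|_{t=0}=G_\ell(u^*,0)$ for all reduced symbols $\ell$.
\end{lemma}

\begin{proof}
Let $J_i=\{j:s_j\in\D_i\}$. For any constants $\epsilon'_j$ the function
\[
\tau_i=\sum_{S\subseteq J_i}\ \prod_{j\in S}\epsilon'_j\,e^{2\sum_k(\lambda s_j)^kT_{i,k}}\prod_{\{j,j'\}\subseteq S}\Big(\frac{s_j-s_{j'}}{s_j+s_{j'}}\Big)^2
\]
is a KdV tau function~\cite{MJD00}. We have $e^{\Delta/2}e^{a\cdot T}=e^{a\cdot T+\beta(a,a)/2}$. Choose $\epsilon'_j=\epsilon_j(1+O(\lambda))$ so as to absorb the self-interaction factors. Then~\eqref{eq:Aexpanded} gives $\iota\big(e^{\Delta/2}\prod_i\tau_i\big)=\tau$.

Now repeat Section~\ref{sec:jets} with $\hbar=1$, $\varphi=0$, and $f_i=\log\tau_i$. All sums converge $\lambda$-adically, because each derivative in $T_{i,k}$ produces a factor $\lambda^k$. The point $T=0$ corresponds under~\eqref{eq:Ystar} to a point $T^*=O(\lambda)$. The series $u^*_{i,m}=\partial_{T_{i,1}}^{m+2}\log\tau_i(T^*)$ have the required properties.
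\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solitons}]
Let $\Pi(u)$ be the given polynomial evaluated on the series $G_{\xi^\alpha}(u)$. By~\eqref{eq:G}, Lemma~\ref{lem:free}, and the injectivity of $\iota$, the equation holds for $F$ if and only if $\Pi=0$. By Lemma~\ref{lem:solitons} it holds for all multi-solitons if and only if $\Pi(u^*)=0$ for all of them.

Suppose that $\Pi\neq0$. Take its component of lowest weight, and in this polynomial take the part of lowest degree. By~\eqref{eq:ustar}, the leading term of $\Pi(u^*)$ is this part evaluated at $u_{i,m}=\sum_{j\in J_i}\epsilon_j(2s_j)^{m+2}$. For large $|J_i|$ these linear forms in $\epsilon$ are independent, by the Vandermonde determinant. Hence $\Pi(u^*)\neq0$.
\end{proof}

For general equations we use the following criterion.

\begin{proposition}\label{prop:criterion}
Let $\cE$ be a linear space of symbols closed under multiplication by $\xi_1$. Assume that for any linearly independent reduced symbols $\ell_1,\dots,\ell_r\in\cE$ there is a multi-soliton $\tau$ for which the matrix
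\begin{equation}\label{eq:Jacobian}
\Big(\partial_{\epsilon_j}\,\ell_n(\partial)\log\tau\big|_{t=0}\Big)_{1\leq n\leq r,\ j\in J}
\end{equation}
has rank $r$. Then $F$ satisfies no equation of finite order in which the operators $D_j$ are $\C((\hbar))$-linear combinations of $\ell(\hbar\partial)$, $\ell\in\cE$.
\end{proposition}

\begin{proof}
Let $K$ be the field of fractions of $\C[[\hbar,t]]$, and suppose that~\eqref{eq:Phi} holds. We may assume that the $D_j$ involve only $\partial_1,\dots,\partial_m$.

\emph{Step 1: a linear equation.} If all derivatives of $\Phi$ of all orders in its last $r$ arguments also satisfied~\eqref{eq:Phi}, then Taylor's formula would give $\Phi=0$. So, after replacing $\Phi$ by one of these derivatives, we may assume that~\eqref{eq:Phi} holds and that the first derivatives $\Phi_1,\dots,\Phi_r$ in these arguments do not all vanish on $F$. Applying $\partial_k$ to~\eqref{eq:Phi} we get
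\[
L\,\partial_kF=0\quad\text{for all }k>m,\qquad L=\sum_j\Phi_jD_j\neq0 .
\]

\emph{Step 2: a reduced symbol.} The operators $\partial_1^n\circ L$, $n\geq0$, have symbols in $K\otimes\cE$. They are linearly independent over $K$, because their degrees in $\xi_1$ increase, and they annihilate $\partial_kF$ for $k>m$. To annihilate $\partial_1F,\dots,\partial_mF$ as well, and to have a reduced symbol, amounts to $2m+1$ linear conditions over $K$. So some nonzero combination satisfies these conditions. After clearing denominators we obtain linearly independent reduced symbols $\ell_1,\dots,\ell_r\in\cE$ (for a new $r$) and series $a_n\in\C[[\hbar,t]]$, not all zero, with $\sum_na_n\ell_n(\hbar\partial)\partial_kF=0$ for all $k$.

An operator with a reduced symbol annihilates $\partial_kQ$. Therefore
\[
\sum_\mu\gamma_k(Y_\mu)\,\Lambda_\mu=0\quad\text{for all }k,\qquad\Lambda_\mu\coloneqq\sum_na_n\,\iota(\partial_{Y_\mu}\cF_{\ell_n}).
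\]
A given monomial in $\hbar,t$ occurs in only finitely many $\Lambda_\mu$, and the $\gamma_k$ have zero common kernel. Hence all $\Lambda_\mu$ vanish. By the chain rule, in the coordinates of Lemma~\ref{lem:free} we have
\begin{equation}\label{eq:dependence}
\sum_na_n\,\iota\big(\partial\cF_{\ell_n}/\partial v_{i,m}\big)=0\quad\text{for all }i,m.
\end{equation}

\emph{Step 3: the rank.} Some minor of size $r$ of~\eqref{eq:Jacobian} is a nonzero meromorphic function of the $s_j$ and $\epsilon_j$, so its expansion in $\lambda$ and $\epsilon$ is nonzero. By Lemma~\ref{lem:solitons} and the Cauchy--Binet formula, some minor of size $r$ of $(\partial G_{\ell_n}/\partial u_{i,m})$ is nonzero at $\hbar=0$, and hence nonzero in $\cA$. By~\eqref{eq:G}, the corresponding minor of $(\partial\cF_{\ell_n}/\partial v_{i,m})$ at $H^*=0$ is its image in $\cR$ times a power of $\hbar$. This is nonzero by Lemma~\ref{lem:free}, which contradicts~\eqref{eq:dependence}.
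\end{proof}

To compute the rank of~\eqref{eq:Jacobian} we add to a multi-soliton $\tau$ further solitons of amplitude zero. The derivative of $\log\tau$ in the amplitude of such a soliton at a point $s$ is
\begin{equation}\label{eq:Psi}
\Psi_s=\frac1\tau\sum_{S\subseteq J}c_S\,A_S(s)\,e^{(\xi(s)+\xi_S)\cdot t},\qquad A_S(s)\coloneqq\prod_{j\in S}A(s,s_j).
\end{equation}
If the $r$ functions $s\mapsto\ell_n(\partial)\Psi_s|_{t=0}$ are linearly independent, then adding $r$ generic such solitons gives rank $r$.

\section{Equations of finite order}\label{sec:proofs}

\subsection{The interaction coefficient}

Let $\mathcal G$ be the field of germs of meromorphic functions of $s$ at the center of $\D_1$. The following proposition is the only place where the genus of $\Sigma$ is used in the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:transcendence}
Let $\Sigma$ have positive genus, and let $E\subset\mathcal G$ be a finitely generated extension of $\C$. Then $A(\cdot,s')\in E$ for at most countably many $s'\in\D_1$.
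\end{proposition}

\begin{proof}
Enlarge $E$ so that it contains the germs $h(s)$ and $h(-s)$ for all meromorphic functions $h$ on $\Sigma$. Choose a smooth projective variety $V$ with function field $E$ such that these two embeddings of $\C(\Sigma)$ come from morphisms $\pi_\pm\colon V\to\Sigma$. Let $C$ be the set of $s'\neq0$ with $A(\cdot,s')\in E$. For $s'\in C$ consider the closed rational $1$-form
\[
\theta_{s'}=d\log A(\cdot,s')-\pi_+^*\omega_{s'}+\pi_-^*\omega_{s'}\in\Omega_{E/\C}\subset\Omega_{\mathcal G/\C}.
\]

We first show, following~\cite{Ax71}, that these forms span a finite-dimensional space over $\C$. By~\eqref{eq:A} the contraction of $\theta_{s'}$ with the derivation $d/ds$ of $\mathcal G$ is zero. So its Lie derivative along $d/ds$ is zero too. Any $\dim V+1$ of these forms are linearly dependent over $\mathcal G$. Take a shortest relation between them with one coefficient equal to $1$. Its Lie derivative is a shorter relation, so all its coefficients are constant. Thus the span over $\C$ has dimension at most $\dim V$.

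It follows that the poles of all $\theta_{s'}$ lie on finitely many prime divisors of $V$. The divisor of residues of $\theta_{s'}$ is the integral divisor
\[
\operatorname{div}A(\cdot,s')-(\pi_+^*-\pi_-^*)D_{s'},\qquad D_{s'}=[s']-[-s'].
\]
So it takes only countably many values. Hence the holomorphic map
\[
\rho\colon\D_1\to\operatorname{Pic}^0(V),\qquad s'\mapsto(\pi_+^*-\pi_-^*)D_{s'},
\]
takes countably many values on $C$. Suppose that $C$ is uncountable. Then $\rho$ has an uncountable fiber, so it is constant.

The derivative of $s'\mapsto D_{s'}\in\operatorname{Pic}^0(\Sigma)$ at $0$ is a class $e\in H^1(\Sigma,\mathcal O)$. By Abel's theorem, it pairs with a holomorphic differential to give a fixed nonzero multiple of its value at $p_1$. Since the genus is positive, some holomorphic differential does not vanish at $p_1$, so $e\neq0$. Write $e=[\bar\eta]$ with $\eta$ holomorphic. Then $\int_\Sigma\eta\wedge\bar\eta\neq0$, which means that $\eta(p_1)\neq0$.

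As $\rho$ is constant, $(\pi_+^*-\pi_-^*)e=0$ in $H^1(V,\mathcal O)$. By Hodge theory on $V$ we get $\pi_+^*\eta=\pi_-^*\eta$. Contracting with $d/ds$ and setting $s=0$ gives $\eta(p_1)=-\eta(p_1)$, a contradiction.
\end{proof}

For solitons in different discs a weaker statement is enough. It is part (a) of the next lemma; part (b) was used in Remark~\ref{rem:independence}.

\begin{lemma}\label{lem:invariant}
\begin{enumerate}[\rm(a)]
\item Let $i\neq1$, and let $W\subset\mathcal G$ be a finite-dimensional subspace. Then $\log A(\cdot,s')\in W$ for at most countably many $s'\in\D_i$.
\item Assume that $dx$ is meromorphic and is finite and nonzero at $o$, or that $x=\log X$ for a meromorphic function $X$ with a simple zero at $o$. Then the KP times at $o$ satisfy the independence condition.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a meromorphic function or differential on $\Sigma$ \emph{invariant} if it is $\sigma_1$-invariant near $p_1$. Suppose that there are two linearly independent invariant differentials. Their ratio is a nonconstant invariant function. So the invariant functions form a proper subfield of $\C(\Sigma)$, which corresponds to a covering $\pi\colon\Sigma\to\Sigma'$ of degree $e\geq2$. The invariant differentials are exactly the pull-backs under $\pi$. If an invariant differential has only one pole, then $\pi$ is totally ramified there, and the order of the pole of its primitive is divisible by $e$.

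(a) The condition on $s'$ is analytic. If it holds for uncountably many $s'$, it holds for all. Then, by~\eqref{eq:eta}, all functions $\int_{-s}^s\eta_{i,k}$ lie in $W$. So the invariant differentials form a subspace of finite codimension in $\cP_i$. The orders of the poles of their primitives then include all large odd numbers. These cannot all be divisible by $e$.

(b) Let $\gamma$ be a nontrivial combination of the $\gamma_k$ that vanishes on $\cP_1$. Then $\gamma(B)$ is an invariant differential whose only pole is $o$, and this pole has order at least two. The form $dx$ is invariant as well, and it is not proportional to $\gamma(B)$. So $\pi$ exists and is ramified at $o$. But $dx$, or $X$ in the second case, is a pull-back under $\pi$. This contradicts the assumption on $o$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We need one more elementary fact.

\begin{lemma}\label{lem:sums}
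Let $\cV$ be a finite-dimensional space of entire functions on a finite-dimensional vector space $U$. Let $\phi$ be a holomorphic map to $U$ from a finite union of discs. Assume that $\phi$ vanishes at their centers and that its values span $U$. Take sufficiently many points $s_j$ in each disc. If the tuple $(s_j)$ lies outside a proper analytic subset, then no nonzero function in $\cV$ vanishes at all the sums $\sum_{j\in S}\phi(s_j)$.
\end{lemma}

\begin{proof}
The values of $\phi'$ also span $U$. So the sums over a group of points, $\dim U$ from each disc, fill an open subset of $U$. Take $\dim\cV$ disjoint groups and evaluate a basis of $\cV$ at their sums. The determinant of the resulting matrix is a holomorphic function of the $s_j$ that is not identically zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Proposition~\ref{prop:criterion} to the space of all symbols. Any finite set of symbols lies in the space $\cE_0$ of the symbols $\sum_{a\in\Lambda}P_a(\xi)e^{a\cdot\xi}$ with $\deg P_a\leq d$, for some $m$, $d$, and finite $\Lambda\subset\C^m$. This space is finite-dimensional and invariant under translations. From now on $\xi(s)\in\C^m$.

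The functionals $\phi\mapsto\ell(\partial)\phi|_{t=0}$, $\ell\in\cE_0$, are all the linear functionals on the $d$-jets of $\phi$ along $\Lambda$. For small amplitudes $\tau$ does not vanish on $\Lambda$, so division by $\tau$ is invertible on these jets. In view of~\eqref{eq:Psi}, it is therefore enough to find points $s_j$ with the following property: for nonzero amplitudes, the only $\ell\in\cE_0$ with
\begin{equation}\label{eq:goal}
\sum_{S\subseteq J}c_S\,A_S(s)\,\ell\big(\xi(s)+\xi_S\big)=0\quad\text{for all }s\in\D_1
\end{equation}
is $\ell=0$. We take $J=J_1\sqcup J'$, where the points indexed by $J_1$ lie in $\D_1$ and the rest lie in the other discs. All points are chosen so that $c_S\neq0$.

\emph{The points outside $\D_1$.} Let $U_1\subseteq\C^m$ be the span of $\xi(\D_1)$. By the independence condition the values of $\xi$ on all the discs span $\C^m$. By Lemma~\ref{lem:sums}, we can choose $J'$ and a polydisc of tuples $(s_k)_{k\in J'}$ for which
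\begin{enumerate}[(i)]
\item no nonzero $\ell\in\cE_0$ vanishes on all the affine subspaces $U_1+\xi_{S'}$, $S'\subseteq J'$.
\end{enumerate}
Choose the points in this polydisc one by one, avoiding the countable sets of Lemma~\ref{lem:invariant}(a). In this way we also achieve that
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item the functions $\log A(\cdot,s_k)$, $k\in J'$, on $\D_1$ are linearly independent modulo the span of the components of $\xi$.
\end{enumerate}
For $s\in\D_1$, $\xi\in U_1$, and $a\in\C^{J'}$ put
\[
\hat\xi(s)=\Big(\xi(s),\big(\log A(s,s_k)\big)_{k\in J'}\Big),\qquad
\hat\ell(\xi,a)=\sum_{S'\subseteq J'}c_{S'}\,e^{\sum_{k\in S'}a_k}\,\ell(\xi+\xi_{S'}).
\]
We have $\hat\xi(0)=0$. By (ii) the values of $\hat\xi$ span $\hat U=U_1\times\C^{J'}$. By (i) the function $\hat\ell$ vanishes on $\hat U$ only if $\ell=0$. Equation~\eqref{eq:goal} takes the form
\begin{equation}\label{eq:goal2}
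\sum_{S\subseteq J_1}c_S\,A_S(s)\,\hat\ell\big(\hat\xi(s)+\hat\xi_S\big)=0,\qquad\hat\xi_S=\sum_{j\in S}\hat\xi(s_j).
\end{equation}

\emph{The points in $\D_1$.} Let $\cV$ be the span of the functions $e^{\sum_{k\in S'}a_k}\ell(\xi)$ on $\hat U$, where $S'\subseteq J'$ and $\ell\in\cE_0$. It is finite-dimensional, and it contains all translates of all $\hat\ell$. Let $E\subset\mathcal G$ be the field generated by the germs $h(\hat\xi(s))$, $h\in\cV$. It is finitely generated and does not depend on the points still to be chosen.

By Lemma~\ref{lem:sums}, we can choose $J_1=\{1,\dots,M\}$ and a polydisc of tuples $(s_1,\dots,s_M)$ for which no nonzero element of $\cV$ vanishes at all $\hat\xi_S$, $S\subseteq J_1$. By Proposition~\ref{prop:transcendence}, we can choose the points in this polydisc one by one so that
\[
A(\cdot,s_j)\notin E\big(A(\cdot,s_1),\dots,A(\cdot,s_{j-1})\big),\qquad j=1,\dots,M .
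\]
By induction on $M$, the $2^M$ products $A_S$, $S\subseteq J_1$, are then linearly independent over $E$.

The coefficients of the $A_S$ in~\eqref{eq:goal2} lie in $E$, so all of them vanish. Setting $s=0$ we get $\hat\ell(\hat\xi_S)=0$ for all $S\subseteq J_1$. Hence $\hat\ell=0$, and so $\ell=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rational}}

Let $q$ be a global coordinate on $\C P^1$ with a pole at $o$. For a rational function $h$ write $h^\pm=h(\pm s)$. The next lemma uses the logarithmic decomposition of a $1$-form, as in~\cite{Ros76}.

\begin{lemma}\label{lem:algebraic}
In the setting of Theorem~\ref{thm:rational}, assume that $q^+$ and $q^-$ are algebraically dependent on each disc $\D_i$. Then $dx$ is a constant multiple of $dX$ or $d\log X$ for a rational function $X$.
\end{lemma}

\begin{proof}
Write $dx=dh_0+\sum_{j\geq1}c_j\,d\log h_j$, where the $h_j$ are rational functions and the $c_j$ form a $\mathbb Z$-basis of the group generated by the residues of $dx$. At each $p_i$ all these functions are finite, and $h_j\neq0$ for $j\geq1$. On the compact curve with function field $\C(q^+,q^-)$ we have
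\[
d(h_0^+-h_0^-)+\sum_{j\geq1}c_j\,d\log(h_j^+/h_j^-)=0 .
\]
Taking residues, we see that each $h_j^+/h_j^-$ has no zeros and no poles. So it is constant, and then so is $h_0^+-h_0^-$. Setting $s=0$ shows that all $h_j$, $j\geq0$, are $\sigma_i$-invariant, for every $i$.

By L\"uroth's theorem $\C(h_0,h_1,\dots)=\C(X)$ for a rational function $X$, and $dx=X^*\eta$ for a rational form $\eta$. The function $X$ is ramified at $p_i$ and the zero of $dx$ there is simple, so $\eta$ does not vanish at $X(p_i)$. Any preimage of a zero of $\eta$ would be a zero of $dx$, hence one of the $p_i$. Thus $\eta$ has no zeros. After a M\"obius transformation of $X$, it is a multiple of $dX$ or $dX/X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
(a) By Lemma~\ref{lem:algebraic}, the functions $q^+$ and $q^-$ are algebraically independent on some disc. We have $\gamma_k(B)=dR_k(q)$, where $R_k$ is a polynomial of degree $k$. So $\xi_k(s)=R_k(q^+)-R_k(q^-)$, and $\xi_1(s)$ is a nonzero multiple of $q^+-q^-$.

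The functions $\xi_1(s)^n\xi_k(s)$, $n,k\geq1$, are linearly independent. Indeed, a linear relation between them is an identity of polynomials in $q^+,q^-$. Divide it by $(q^+-q^-)^{n+1}$, for the least $n$ that occurs, and set $q^+=q^-$. The result is a linear relation between the $R_k'$, which is impossible.

Let $\cE$ be spanned by $1$ and the symbols $\xi_1^n\xi_k$, $n\geq0$, $k\geq1$. Its reduced elements are spanned by those with $n\geq1$. For $J=\varnothing$ Equation~\eqref{eq:Psi} gives $\ell(\partial)\Psi_s|_{t=0}=\ell(\xi(s))$. So Proposition~\ref{prop:criterion} applies.

(b) The minors are polynomials in the series $\hbar^{|\alpha|-2}\partial^\alpha F$, $|\alpha|\geq2$. By Theorem~\ref{thm:solitons}, it is enough to prove the bound on the rank with these series replaced by $\partial^\alpha(Q+\log\tau)|_{t=0}$. Then $\mathbb K$ becomes, up to a factor depending on $z_1$ and a factor depending on $z_2$,
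\[
\kappa=\frac1{q(z_1)-q(z_2)}\,\frac{\tau([z_1]-[z_2])}{\tau(0)},\qquad[z]=\Big(z,\frac{z^2}2,\frac{z^3}3,\dots\Big).
\]

Put $a_0=q(z_1)$, $b_0=q(z_2)$, and $a_j=q(s_j)$, $b_j=q(-s_j)$ for $j\in J$. Both $A(s_j,s_k)$ and, for $k=0$, the factor $e^{\xi(s_j)\cdot([z_1]-[z_2])}$ equal the cross-ratio $\frac{(a_j-a_k)(b_j-b_k)}{(a_j-b_k)(b_j-a_k)}$. Let $M$ be the Cauchy matrix $\big(1/(a_j-b_k)\big)$, $j,k\in\{0\}\sqcup J$, with $1/(\epsilon_j(a_j-b_j))$ added to the diagonal entry for each $j\in J$. By the Cauchy determinant formula, $\kappa$ is the Schur complement of the $J\times J$ block in $M$. Thus there are a row $\mathbf l(z_1)$ and a column $\mathbf r(z_2)$, both with zeroth entry $1$, such that
\[
\mathbf l\,M=(\kappa,0,\dots,0),\qquad M\,\mathbf r=(\kappa,0,\dots,0)^{T}.
\]
Regard $X$ as a function of $q$. Since $X(a_j)=X(b_j)$ for $j\in J$, we get
\[
\big(X(a_0)-X(b_0)\big)\,\kappa=\sum_{j,k}\mathbf l_j\,\big(X(a_j)-X(b_k)\big)M_{jk}\,\mathbf r_k=\sum_{j,k}\mathbf l_j\,\frac{X(a_j)-X(b_k)}{a_j-b_k}\,\mathbf r_k .
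\]
The B\'ezout kernel $(X(a)-X(b))/(a-b)$ is a sum of $d$ products of a function of $a$ and a function of $b$. So the rank is at most $d$.

Finally, up to factors depending on one variable, the kernel of a KP tau function can be $1/(z_1-z_2)$ plus an arbitrary power series in $z_1,z_2$. The coefficients of this series are the affine coordinates on the big cell of the Sato Grassmannian. As they vary, the $n\times n$ corner of our matrix sweeps out an affine space whose dimension grows quadratically in $n$. The matrices of rank at most $d$ form a variety of dimension at most $2dn$. So the bound on the rank does not follow from the KP hierarchy.
\end{proof}

\end{document}
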